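\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\erfc}{erfc}
\begin{document}

\title{What NMR Diffusion Measures at a Fractal Wall}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In a Comment \cite{cw} on pulsed field gradient NMR experiments in sands \cite{stallmach}, Candela and Wong asked how the diffusion constant $D(t)$ depends on time when the pore wall is fractal. Let $D_0$ be its bulk value, $\delta=1-D(t)/D_0$ and $r=\sqrt{D_0t}$. A smooth wall of area $S$ around a pore volume $V$ gives \cite{mitra}
\begin{equation}\label{smooth}
\delta\sim\frac{4}{9\sqrt\pi}\,\frac{Sr}{V}\qquad(t\to0).
\end{equation}
Candela and Wong replaced $Sr$ by the volume $V_B(r)$ of fluid within $r$ of the wall. For a wall of dimension $D_s$ they obtained
\begin{equation}\label{cw}
\delta\propto V_B(r)/V\propto r^{H},\qquad H=3-D_s .
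\end{equation}
Their argument is a scaling estimate, and it leaves the amplitude open. Here we prove Eq.~\ref{cw} under a mild geometric condition and show that it can otherwise fail. For a class of rough walls we also find the exact amplitude, and the whole curve $D(t)$ with an error bound.

The difficulty is that a molecule can reach a wall without being hindered by it. The layer argument goes back to de Gennes \cite{degennes}, who considered transfer across a surface. For absorbing walls van den Berg \cite{vdb} proved two-sided bounds under a capacity condition, and Refs.~\onlinecite{bardos,rozanova} treat heat exchange between two media. These works concern the amount that crosses the wall, which is zero for a reflecting wall. Equation~\ref{smooth} has been extended to anisotropic media and general gradient waveforms \cite{moutal}, but again for smooth walls. We know of no earlier proof of Eq.~\ref{cw} and no calculation of its amplitude.

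We take the pore space $\Omega$ to be any bounded open set in three dimensions with a reflecting wall, and call its complement the solid. Molecules start uniformly in $\Omega$. We write $D_j(t)$ for the mean square displacement along axis $j$ divided by $2t$, and $\delta_j=1-D_j/D_0$, so that $\delta=\frac13\sum_j\delta_j$. The distance to the wall is $d$, and $c,C$ are positive constants. There are four results.

(i) Call the set $a<\rho<2a$, $|z|<a/2$, in any cylindrical coordinates, a ring of size $a$. A ring is \emph{blocked} if no closed path in its fluid part winds around its axis. Fix $0<\epsilon<1$. We say that the wall \emph{obstructs} at scale $r$ if every ball of radius $r$ centered on it either has solid fraction at least $\epsilon$ or contains a blocked ring of size at least $\epsilon r$. Then
\begin{equation}\label{bounds}
c(\epsilon)\,\frac{V_B(r)}{V}\le\delta\le\frac{V_B(r)}{V}.
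\end{equation}
The upper bound holds for every $\Omega$ and every $t$. The lower bound uses only the scale $r$, so it also covers fractals with cutoffs.

(ii) Consider a pore with a rough floor,
\begin{equation}\label{pore}
0<x,y<L,\qquad h(x,y)<z<Z,
\end{equation}
where $h$ is any continuous function on the closed square and $Z>\max h$. Let $\omega(s)$ be the largest change of $h$ over a distance at most $s$ along $y$. Let $S_1$ be the surface area of the enclosing box, and put $E(s)=S_1[s+\omega(s)]$. Then for all $t$, with an absolute constant $C$,
\begin{equation}\label{exact}
\Bigl|\,\delta-\frac1{3V}\int_\Omega\kappa(d/r)\Bigr|\le C\,\frac{E(r)}{V},
\end{equation}
where
\begin{align*}
\kappa(\xi)&=4\sum_{n\ge1}(-1)^{n-1}n\,\psi(n\xi),\\
\psi(\xi)&=(1+2\xi^2)\erfc\xi-2\xi e^{-\xi^2}/\sqrt\pi .
\end{align*}
However rough the floor is along $x$, the error bound is unchanged. If $V_B(r)\sim Mr^H$ with $M>0$ and $0<H<1$, and if $\omega(r)=o(r^H)$, then
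\begin{equation}\label{amp}
\begin{gathered}
\delta\sim K\,\frac{V_B(r)}{V},\\
K=\frac{2^{2-H}(1-2^{2-H})\,\Gamma(1+H)\,\zeta(H-1)}{3\,\Gamma(2+H/2)} ,
\end{gathered}
\end{equation}
with $\zeta$ the Riemann zeta function. The condition on $\omega$ admits grooved walls, and also walls that are fractal in both directions but less rough along $y$. At $D_s=2$ the formula gives $K=4/(9\sqrt\pi)$, the constant of Eq.~\ref{smooth}. At $D_s=5/2$ it gives $0.280$, and it tends to $1/3$ as $D_s\to3$.

(iii) Let the floor be a patch of a random self-affine surface, isotropic or not. By this we mean that $h$ is continuous with stationary increments, $h(0)=0$, and the field $h(\lambda\,\cdot)$ has the law of $\lambda^Hh$ for all $\lambda>0$, with $0<H<1$. We assume that the ensemble mean $\mu=\langle\max_{|\mathbf x|\le1}|h|\rangle$ is finite and nonzero, and take $Z=\max h+L$. Then $\langle V\delta\rangle/r^H$ has a finite positive limit as $t\to0$.

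(iv) For every $2<D_s<3$ there is a pore of the form of Eq.~\ref{pore} for which $V_B(r)$ is of order $r^{3-D_s}$ but $\delta$ is of order $r$.

To derive these results we first turn $\delta_j$ into a variational quantity. Set $D_0=1$. Reflecting diffusion has the propagator $e^{-tN}$, where $N$ is the Neumann operator defined by the form $\int|\nabla v|^2$ on the Sobolev space $W^{1,2}(\Omega)$. Unmarked spatial integrals run over $\Omega$. The mean square displacement along $j$ is $2V^{-1}\int x_j(1-e^{-tN})x_j$. Let $\nu_j$ be the spectral measure of the function $x_j$, weighted by the eigenvalue $\lambda$. Its total mass is $\int|\nabla x_j|^2=V$, so
\[
V\delta_j=\int\varphi(\lambda t)\,d\nu_j,\qquad \varphi(\xi)=1-\frac{1-e^{-\xi}}{\xi}.
\]
We work with the transform
\begin{equation}\label{laplace}
F_j(k)=\int\frac{\lambda\,d\nu_j}{\lambda+k^2}
=k^4\int_0^\infty e^{-k^2t}\,tV\delta_j(t)\,dt .
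\end{equation}
The inequalities $\tanh(\xi/2)\le\xi/2$ and $e^\xi\ge1+\xi$ give $\xi/(2+\xi)\le\varphi\le\xi/(1+\xi)$. Hence
\begin{equation}\label{compare}
\tfrac12F_j(1/r)\le V\delta_j\le F_j(1/r).
\end{equation}
The function $u=x_j-k^2(N+k^2)^{-1}x_j$ satisfies $F_j=\int\partial_ju$ and
\begin{equation}\label{weak}
\int(\nabla u\cdot\nabla v+k^2uv)=\int\partial_jv
\end{equation}
for all $v\in W^{1,2}(\Omega)$. For real $k$, with $\|v\|^2=\int(|\nabla v|^2+k^2v^2)$, it follows that
\begin{equation}\label{var}
F_j=\|u\|^2=\max_v\Bigl[\,2\int\partial_jv-\|v\|^2\Bigr].
\end{equation}
In particular $|\int\partial_jv|\le F_j^{1/2}\|v\|$. We can now use trial fields, as is customary for steady transport in random media \cite{torquato}.

For the upper bound, cut $\Omega$ into chords parallel to axis $j$. Let $p$ and $q$ be the distances from a point to the rear and front ends of its chord. Put $\alpha=e^{-kp}$, $\beta=e^{-kq}$, and define $u_0$ by
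\begin{equation}\label{chord}
ku_0=\frac{\beta-\alpha}{1+\alpha\beta},\qquad
\partial_ju_0=\frac{\alpha+\beta}{1+\alpha\beta}.
\end{equation}
On each chord $\partial_j^2u_0=k^2u_0$, and $\partial_ju_0=1$ at both ends. Integration by parts gives
\begin{equation}\label{weak0}
\int(\partial_ju_0\,\partial_jv+k^2u_0v)=\int\partial_jv
\end{equation}
whenever $v$ and $\partial_jv$ are square integrable. A chord of length $\ell$ contributes $(2/k)\tanh(k\ell/2)$ to
\begin{equation}\label{G}
G_j=\int\partial_ju_0=\int\sech^2(kd_j),\quad d_j=\min(p,q).
\end{equation}
For real $k$, $G_j$ is the maximum in Eq.~\ref{var} with the transverse derivatives dropped, so $F_j\le G_j$. Let $V_j(s)$ be the volume in which $d_j<s$. Since $2r\tanh(\ell/2r)\le\min(\ell,2r)$,
\begin{equation}\label{upper}
V\delta_j\le F_j(1/r)\le V_j(r)\le V_B(r).
\end{equation}
This proves the upper half of Eq.~\ref{bounds}.

There is also a lower bound valid for every $\Omega$. In Eq.~\ref{var}, take $v$ defined on all space and extend the integral in $\|v\|^2$ to all space. If $\chi$ is the indicator of $\Omega$, maximizing in Fourier space gives
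\[
F_j\ge\int\frac{d^3\xi}{(2\pi)^3}\,\frac{\xi_j^2\,|\hat\chi(\xi)|^2}{\xi^2+k^2}.
\]
Summing over $j$ and returning to real space,
\begin{equation}\label{pair}
\sum_jF_j\ge\int d^3a\,\frac{k^2e^{-k|\mathbf a|}}{4\pi|\mathbf a|}\,P(\mathbf a).
\end{equation}
Here $P(\mathbf a)$ is the volume of fluid that a shift by $\mathbf a$ carries into the solid. This two-point function is the one probed by small-angle scattering \cite{wongbray}.

Equation~\ref{pair} misses thin walls, so for the lower half of Eq.~\ref{bounds} we use Bogovskii's theorem \cite{bogovskii}. On a bounded Lipschitz domain $U$, every square integrable $g$ of mean zero is the divergence of a field $\mathbf w$ that vanishes on the boundary and obeys $\int_U|\nabla\mathbf w|^2\le C\int_Ug^2$. The constant depends only on the shape of $U$. We apply this to $g=\chi_A-|A|/|U|$, where $A\subset U$, $k=1/r$, and $U$ has diameter at most $4r$. With the Poincar\'e inequality it yields
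\begin{equation}\label{bog}
\begin{gathered}
\int_A\nabla\cdot\mathbf w=m,\qquad m=|A|\Bigl(1-\frac{|A|}{|U|}\Bigr),\\
\int_U(|\nabla\mathbf w|^2+k^2|\mathbf w|^2)\le Cm .
\end{gathered}
\end{equation}

Choose a maximal set of wall points separated by at least $r$. The balls $B_i$ of radius $2r$ around them cover the layer $d<r$, and no point lies in more than 125 of them. If $B_i$ holds a solid volume of at least $\epsilon^3r^3$, take $U=B_i$ and $A=\Omega\cap B_i$.

Otherwise $B_i$ contains a blocked ring $T$ with fluid volume at least $(3\pi-1)\epsilon^3r^3$. In this case let $U$ be the double cover of $T$, on which the azimuth runs over $4\pi$. Halving the azimuth maps $U$ smoothly onto $T$ with constant Jacobian, so Eq.~\ref{bog} holds on $U$ too. Because $T$ is blocked, the azimuth has a continuous branch on $\Omega\cap T$. This branch identifies $\Omega\cap T$, locally isometrically, with a set $A\subset U$. Moreover $|A|\le|U|/2$, even if the wall has no thickness.

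In both cases we restrict $\mathbf w$ to $A$ and extend it by zero to the rest of $\Omega$. The result is an admissible field $\mathbf w_i$ supported in $B_i$, with $m_i\ge c(\epsilon)|\Omega\cap B_i|$. The sum $\mathbf w=\sum_i\mathbf w_i$ has $\int\nabla\cdot\mathbf w=\sum m_i$ and $\|\mathbf w\|^2\le125C\sum m_i$. Using its three components as trial functions gives
\[
\sum_jF_j\ge\frac{(\sum m_i)^2}{\|\mathbf w\|^2}\ge c(\epsilon)V_B(r).
\]
With Eq.~\ref{compare} this proves (i).

The condition in (i) is easy to meet. For example, take a straight channel with any simply connected cross section. A loop in the cross section cannot wind around a boundary point, so the ring of size $r/3$ around any point of the side wall, with its axis along the channel, is blocked. Balls centered on the ends are at least half solid. Equation~\ref{bounds} therefore holds for all such channels, at all times, with an absolute constant.

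We turn to (ii). The idea is that chords only grow as one moves up from the floor, so that $u_0$ can be smoothed across chords at little cost. For the pore of Eq.~\ref{pore}, Eq.~\ref{upper} gives
\begin{equation}\label{yz}
V\delta_z\le2L^2r,\qquad V\delta_y\le E(r).
\end{equation}
It remains to treat $j=x$. In order to invert the transform we allow complex $k$ with $|\arg k|\le3\pi/8$, and we put $l=1/|k|$. Equations~\ref{weak} and \ref{chord}--\ref{G} remain valid.

For $v\in W^{1,2}(\Omega)$ define the four-component field
\[
R(v)=\bigl(k(v-u_0),\ \partial_x(v-u_0),\ \partial_yv,\ \partial_zv\bigr).
\]
Subtracting Eq.~\ref{weak0} from Eq.~\ref{weak} shows that $\int R(u)\cdot(k\phi,\nabla\phi)=0$ for every $\phi\in W^{1,2}(\Omega)$, where the product involves no complex conjugation. The choice $\phi=u$, together with Eq.~\ref{weak0}, gives
\[
G_x-F_x=\int R(u)\cdot R(u).
\]
The choice $\phi=\overline{u-v}$, as in C\'ea's lemma for Galerkin methods, shows that
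\[
\int\bigl(k^2|u-u_0|^2+|\partial_x(u-u_0)|^2+|\partial_yu|^2+|\partial_zu|^2\bigr)
\]
has modulus at most $(\int|R(u)|^2\int|R(v)|^2)^{1/2}$. Its modulus is at least $\cos(3\pi/8)\int|R(u)|^2$. Therefore, for every $v$,
\begin{equation}\label{cea}
|G_x-F_x|\le C\int|R(v)|^2 .
\end{equation}

To construct $v$, extend $u_0$ by removing the lid $z=Z$ and setting $h(x,y)=h(x,L)$ for $y>L$. For $0\le a,b\le l$ let
\[
u_{ab}(x,y,z)=u_0\bigl(x,\,y+a,\,z+\omega(l)+b\bigr),
\]
and put $w=l+2\omega(l)$. Regard chords as intervals of $x$. By the definition of $\omega$, the chord through the shifted point contains the chord through $(x,y,z)$ and is contained in the chord through $(x,y,z+w)$.

In our sector of $k$ we have $|1+\alpha\beta|\ge c$, and for $p\le p'$,
\[
|e^{-kp}-e^{-kp'}|\le\frac{|k|}{\mathrm{Re}\,k}\bigl(|e^{-kp}|-|e^{-kp'}|\bigr).
\]
By Eq.~\ref{chord}, the shift thus changes each of $ku_0$ and $\partial_xu_0$ by at most $C[\gamma(x,y,z)-\gamma(x,y,z+w)]$, where $\gamma=|\alpha|+|\beta|$. The bracket lies between 0 and 2, and its integral over $z$ telescopes to at most $2w$. Hence
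\begin{equation}\label{shift}
\int\bigl(|k(u_{ab}-u_0)|^2+|\partial_x(u_{ab}-u_0)|^2\bigr)\le CL^2w .
\end{equation}
Let $v$ be the average of $u_{ab}$ over $a$ and $b$. Then $\partial_yv$ is the average of $(u_{lb}-u_{0b})/l$, and $\partial_zv$ is the average of $(u_{al}-u_{a0})/l$. Since $1/l=|k|$, Eq.~\ref{shift} controls all four components of $R(v)$. Thus $v\in W^{1,2}(\Omega)$, and Eq.~\ref{cea} gives $|G_x-F_x|\le CE(l)$.

Next we replace $d_x$ by $d$ in Eq.~\ref{G}. Let $h^*(x,y)$ be the supremum of $h(x',y)$ over $|x'-x|<s$. A fluid point within $s$ of the floor has $z<h^*+\omega(s)+s$, while every fluid point with $z<h^*$ has $d_x<s$. The flat faces account for a layer of volume at most $S_1s$. Therefore
\begin{equation}\label{layers}
0\le V_B(s)-V_x(s)\le2E(s).
\end{equation}
For $f(s)=\sech^2ks$ we have
\begin{equation}\label{cake}
\int f(d)=-\int_0^\infty V_B(s)f'(s)\,ds,
\end{equation}
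and the same with $d_x$ and $V_x$. Now $|f'(s)|\le Ce^{-cs/l}/l$, and $E(s)\le(1+s/l)E(l)$ because $\omega$ is nondecreasing and subadditive. It follows that
\begin{equation}\label{sector}
\Bigl|F_x(k)-\int\sech^2(kd)\Bigr|\le CE(1/|k|).
\end{equation}

The inverse of Eq.~\ref{laplace} is
\begin{equation}\label{invert}
V\delta_x=\frac1{2\pi it}\int_{\mathcal C}e^{\sigma t}F_x(\sqrt\sigma)\,\frac{d\sigma}{\sigma^2},
\end{equation}
where $\mathcal C$ consists of the rays $\arg\sigma=\pm3\pi/4$ joined by the arc $|\sigma|=1/t$ through the positive axis. On this contour $1/|k|\le r$, so the error in Eq.~\ref{sector} contributes at most $CE(r)$. In the main term we expand
\[
\sech^2kd=4\sum_{n\ge1}(-1)^{n-1}ne^{-2nkd}.
\]
The inverse Laplace transform of $\sigma^{-2}e^{-2nd\sqrt\sigma}$ is $t\,\psi(nd/r)$, so the main term is $\int\kappa(d/r)$. Together with Eq.~\ref{yz} this proves Eq.~\ref{exact}.

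For the amplitude, insert $Ms^H$ for $V_B(s)$ in Eq.~\ref{cake}. A tabulated integral \cite{gr} gives
\[
MH\int_0^\infty s^{H-1}\sech^2ks\,ds=3K\,\Gamma(2+H/2)\,Mk^{-H},
\]
and Eq.~\ref{invert} turns $k^{-H}$ into $r^H/\Gamma(2+H/2)$. The remainder $V_B(s)-Ms^H$ is $o(s^H)$ at small $s$ and $O(s^H)$ throughout. By the bound on $f'$ it contributes $o(|k|^{-H})$ uniformly in the sector, and hence $o(r^H)$. This proves Eq.~\ref{amp}. A remainder $O(s)$ would in the same way contribute $O(r)$. The zeta function comes from summing over a power-law family of intervals, as it does for the eigenvalues of fractal strings \cite{lp93}.

The value of $K$ does depend on the class of walls. Following the use of scaled copies in Ref.~\onlinecite{lp96}, take disjoint, aligned cubic pores of sides $\ell_n=n^{-1/D_s}$. Here $u_0$ is admissible, so $F_j=G_j$ and $V\delta_j\sim3KV_j(r)$ for all three axes. Comparing sums with integrals,
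\[
\frac{V_j(r)}{V_B(r)}=\frac{\sum\ell_n^2\min(\ell_n,2r)}{\sum[\ell_n^3-(\ell_n-2r)_+^3]}\to\frac{D_s(D_s-1)}6 .
\]
The amplitude for these pores is $KD_s(D_s-1)/2$. Thus no function of $D_s$ alone serves for all fractal walls.

To prove (iii) we return to real $k=1/r$. Above any part of the base, the mean volume within $s$ of the floor is at most $\mu s^H+s$ per unit area. The flat faces add $O(s)$. Equation~\ref{upper} then gives $\langle F_j\rangle\le Cr^H$ for small $r$.

In the other direction, for $|\mathbf a|\le L/2$ with horizontal part $\mathbf a_\parallel$, stationarity of the increments gives
\[
\langle P(\mathbf a)+P(-\mathbf a)\rangle\ge\tfrac14L^2\bigl(\langle|h(\mathbf a_\parallel)|\rangle-2|\mathbf a|\bigr).
\]
The function $\langle|h|\rangle$ is continuous, homogeneous of degree $H$, and not identically zero. By Eq.~\ref{pair}, $\sum_j\langle F_j\rangle\ge cr^H$ for small $r$. Since $F_z\le2L^2r$, what remains is to show that $\langle F_j\rangle/r^H$ converges for $j=x,y$.

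Let $F_j^0$ be the supremum in Eq.~\ref{var} for the column with no lid, over functions that vanish near its four sides. Such functions have $\int\partial_jv=0$ above the lid, so $F_j^0\le F_j$. Let $g(n,\tau)$ be the mean of this supremum per unit base area when the base has side $n$, $k=1$, and $(\partial_zv)^2$ carries the weight $\tau^2$. Rescaling $x$, $y$ and $v$ by $r$, and $z$ by $r^H$, gives
\[
\langle F_j^0\rangle=L^2r^H\,g(L/r,\,r^{1-H}).
\]
Trial functions on disjoint squares can be added, and lowering $\tau$ raises the supremum. Hence
\[
g(n',\tau')\ge\bigl(\lfloor n'/n\rfloor\,n/n'\bigr)^2g(n,\tau)\qquad(\tau'\le\tau).
\]
It follows that $g(L/r,r^{1-H})\to\sup g$ as $r\to0$. This limit is finite by the upper bound.

To compare $F_j$ with $F_j^0$, fix $0<b<L/2$. Take a cutoff $0\le\eta\le1$ with $|\nabla\eta|\le C/b$ that vanishes near the sides and lid and equals 1 beyond a distance $b$ from them. Split $u=\eta u+(1-\eta)u$ in $F_j=\int\partial_ju$. Each piece has norm at most $(1+Cr/b)F_j^{1/2}$. We bound the first by the definition of $F_j^0$ and the second by Eq.~\ref{weak0}, and find
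\begin{gather*}
F_j^{1/2}\le(1+Cr/b)\bigl[(F_j^0)^{1/2}+Y^{1/2}\bigr],\\
Y=\int_{\eta<1}\bigl[(\partial_ju_0)^2+k^2u_0^2\bigr]\le4\int_{\eta<1}e^{-2d/r}.
\end{gather*}
The layer estimate above gives $\langle Y\rangle\le Cbr^H+O(r)$. Taking root mean squares, and letting first $r$ and then $b$ tend to zero, we obtain $\langle F_j\rangle/r^H\to L^2\sup g$.

Finally, Karamata's theorem \cite{feller} states that a monotone function whose Laplace transform is asymptotic to $A\sigma^{-\theta}$ as $\sigma\to\infty$, with $A,\theta>0$, is asymptotic to $At^{\theta-1}/\Gamma(\theta)$ as $t\to0$. The function $t\langle V\delta\rangle$ is increasing, so Eq.~\ref{laplace} yields (iii).

As an example of the exact law, take a grooved floor whose profile $h(x)$ is Brownian, with $\langle[h(x)-h(0)]^2\rangle=\Lambda|x|$ and $Z=\max h+L$. Then $D_s=5/2$ and $\omega=0$. The mean excess of the maximum of $h$ on an interval of length $2s$ over its central value is $2\sqrt{\Lambda s/\pi}$. By Eq.~\ref{layers}, $\langle V_B(s)\rangle=2L^2\sqrt{\Lambda s/\pi}+O(s)$. Averaging Eq.~\ref{exact} gives
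\begin{equation}\label{brown}
\langle V\delta\rangle=\frac{2K}{\sqrt\pi}\,L^2\Lambda^{1/2}(D_0t)^{1/4}+O\bigl(\sqrt{D_0t}\bigr),
\end{equation}
where $2K/\sqrt\pi\approx0.316$. The slope of a log-log plot thus gives $D_s$, and its intercept gives the roughness length $\Lambda$ once $L^2/V$ is known. By Eq.~\ref{yz}, a gradient normal to the mean plane of the floor misses the fractal term entirely. A flat wall behaves in the opposite way, since it hinders only normal motion \cite{moutal}.

A second example proves (iv). Let $L=1$ and $h=\sum_{n\ge1}h_n$. Here $h_n$ consists of cones of height $2^{-nH}$ and base radius $8^{-n}$, one at the center of each dyadic square of side $2^{-n}$. The series converges uniformly.

Take $2^{-m}\le r<2^{1-m}$. The bases of all the cones cover an area at most $\pi/15<1/4$. Above every other point of the square, the fluid below height $2^{-mH}$ is within $r$ of a cone of generation $m$. Hence $V_B(r)\ge cr^H$. Conversely, widening a cone of generation $n$ by $r$ adds a volume $\pi2^{-nH}(r^2+8^{-n}r)$. Therefore
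\[
V_B(r)\le Cr+\sum_{n>m}2^{-nH}+\pi\sum_{n\le m}2^{n(2-H)}(r^2+8^{-n}r),
\]
which is $O(r^H)$. The wall has dimension $D_s$ in the layer-volume sense used to obtain Eq.~\ref{cw}.

On the other hand, the integral of $|\nabla h|$ over the square is at most $\pi\sum2^{-n}=\pi$. The number of level crossings of a profile, integrated over height, equals its total variation. So the number of chords along any axis, integrated over the two transverse coordinates, is finite. Thus $V_j(r)\le Cr$, and Eq.~\ref{upper} gives $\delta\le Cr$. The lid gives $P(\mathbf a)\ge a_z$ for small $a_z>0$, so Eqs.~\ref{compare} and \ref{pair} give $\delta\ge cr$ for small $r$.

These results concern the mean square displacement, which narrow-pulse experiments measure at small wave vector, and they neglect surface relaxation. For isotropic self-affine walls we have shown that the amplitude exists but have not found it in closed form. Within this setting, a dimension read from the short-time exponent of $D(t)$, as proposed in Ref.~\onlinecite{cw}, never exceeds $D_s$. It equals $D_s$ when the wall obstructs, while a wall whose roughness consists of thin spikes can be fractal and still show the exponent of Eq.~\ref{smooth}.

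\end{document}
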